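\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}

\title{\bf Convolution of Arbitrary Ultradistributions of Exponential Type,
Leibniz Rule and Translation Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A commutative convolution is constructed for all pairs of Ultradistributions
of Exponential Type (UET), in any dimension. It obeys the Leibniz rule, and it
reproduces the ordinary convolution and the finite part of Bollini, Marchiano
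and Rocca whenever these exist. Their finite part alone is shown not to exist
for every pair.

The translation symmetries of such products are determined completely. A
product defined for all pairs can be invariant under a group $T$ of real
translations, and obey the Leibniz rule along a space $W$ of directions, if and
only if $T$ is discrete and $W$ meets the complex span of $T$ only in zero.
Neither associativity nor continuity is assumed.

The obstruction is one of growth. For distributions of arbitrary growth in
momentum space, a commutative convolution with all these symmetries at once is
obtained.

Spherically symmetric UET are also treated, and examples are given.
\end{abstract}

\section{Introduction}

A loop in a Feynman diagram is a convolution in momentum space and a product of
generalized functions in configuration space. Since Schwartz (ref.\cite{Sch}) it
is known that such a product cannot be defined for all pairs, be associative,
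and retain the classical rules. One may then pass to a larger algebra, as
Colombeau did (ref.\cite{Col}; see ref.\cite{DVV} for ultradistributions). One
may multiply only a restricted class (ref.\cite{DJP}). Or one may keep all pairs
and give up associativity. This last road was opened by K\"onig
(ref.\cite{Kon}), and Keller related it to finite part prescriptions
(ref.\cite{Kel}). A survey is given in ref.\cite{Obe}.

Bollini, Rocca and their collaborators proposed a formula of the last kind,
first for tempered ultradistributions (ref.\cite{BER}) and then for
Ultradistributions of Exponential Type, or UET (ref.\cite{BMR}). In the second
case both factors are damped by $(2\cosh\gamma k)^{-\lambda}$, and the constant
term of the Laurent expansion at $\lambda=0$ is kept. The method has since been
used in Field Theory (ref.\cite{PR}). The resulting product would be defined for
all pairs, stay in the same space, commute with translations and obey the
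Leibniz rule. But the existence of the Laurent expansion is not proved for
general pairs, and we shall exhibit two tempered measures for which it fails.

Here we construct a commutative convolution that does exist for every pair of
UET, obeys the Leibniz rule, and agrees with the formula of ref.\cite{BMR}
wherever that formula gives a result. We also find exactly how much symmetry is
possible. In each of $\nu$ independent directions one can have the Leibniz rule
or invariance under a discrete translation, but not both. Invariance under a
non-discrete group is impossible, so no other choice of regulator or of finite
part can repair the formula. Finally, when no growth condition is imposed in
momentum space, we obtain a convolution of all distributions with full
translation invariance and the Leibniz rule together.

The idea of extending a product algebraically so as to keep the Leibniz rule
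goes back to K\"onig. Our analytic tools are Malgrange's division theorems
(refs.\cite{Ma1,Ma2}). Division of UET by a single multiplier was studied by
Langenbruch (ref.\cite{Lan}); we need systems of equations. Tempered
distributions whose convolution exists but is not tempered appear in
refs.\cite{DV,KR}, and our counterexamples are of that type. What we add to them
is that symmetry alone \emph{forces} the excessive growth on every bilinear
product. To our knowledge the classification, and the product with all the
symmetries, are new.

The plan is the following. Section 2 fixes the notation for UET. Section 3
defines the ordinary convolution and the finite part, and gives a pair without
finite part. In section 4 we solve systems of division problems for UET. In
section 5 we state the main theorem and construct the convolution. In section 6
we show that its symmetries cannot be enlarged. Section 7 deals with spherical
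symmetry and section 8 with arbitrary growth. Section 9 discusses the results.

\section{Ultradistributions of Exponential Type}

We work in momentum space. We write $k=\xi+i\eta\in\C^\nu$,
$a\cdot k=\sum a_jk_j$, $k^2=k\cdot k$ and $\varrho=(1+|\xi|^2)^{1/2}$. A
\emph{tube} is a set $L_p=\{|\eta_j|\le p,\ 1\le j\le\nu\}$. The space $\cZ$
consists of the entire functions for which all the norms
\begin{equation}
\|\phi\|_p=\sup_{k\in L_p}e^{p|\xi|}|\phi(k)|,\qquad p=1,2,\dots
\end{equation}
are finite. Its dual $\cB$ is the space of UET, also called Fourier
ultrahyperfunctions (refs.\cite{Sil,PM,BMR}). Equality in $\cB$ always means
equality of functionals on $\cZ$. The Fourier transform maps $\cB$ onto itself.
It turns convolutions into products, multiplication by $e^{ia\cdot k}$ into a
translation by $a$, and multiplication by $\omega\cdot k$ into a derivative
along $\omega$, up to constant factors.

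Let $\cK$ be the space of distributions $u$ on $\C^\nu=\R^{2\nu}$ that are
supported in some tube and for which $e^{-m\varrho}u$ is tempered for some $m$.
By Cauchy's estimates each $u\in\cK$ defines an element $[u]\in\cB$. We call $u$
a \emph{density} of $[u]$. By the theorems of Hahn--Banach and Riesz, every UET
has a density that is a measure.

\begin{lemma}\label{approx}
Let $u$ be supported in $L_p$, with $e^{-m\varrho}u$ tempered and $[u]=0$. Let
$p'>p$, and let $\psi$ be holomorphic near $L_{p'}$ with
$|\psi|\le Ce^{-(m+1)|\xi|}$ there. Then $\langle u,\psi\rangle=0$.
\end{lemma}

\begin{proof}
Fix $p<p''<p'$. On holomorphic functions $u$ is continuous for the norm
$\sup_{L_{p''}}e^{(m+1/2)|\xi|}|\psi|$. In this norm
$e^{-\epsilon k^2}\psi\to\psi$ as $\epsilon\downarrow0$, so we may assume that
$\psi$ has Gaussian decay. Then
\[
\psi_t(k)=(t/\pi)^{\nu/2}\int_{\R^\nu}e^{-t(k-x)^2}\psi(x)\,dx
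\]
belongs to $\cZ$. For $k\in L_{p''}$ a shift of the contour gives
$\psi_t(k)=(t/\pi)^{\nu/2}\int e^{-tx^2}\psi(k-x)\,dx$. Hence $\psi_t\to\psi$ in
the same norm as $t\to\infty$.
\end{proof}

Thus a UET can be applied, with any of its densities, to functions that are
holomorphic in a wide enough tube and have fast enough exponential decay.

\section{The Ordinary Convolution and the Finite Part}

A \emph{kernel} is a UET $\Phi(k,q)$ on $\C^{2\nu}$, for instance $F\otimes G$.
We denote the space of kernels by $\cM$ and put $\Phi^\vee(k,q)=\Phi(q,k)$. Let
$\cR$ be the algebra generated by the polynomials and the functions
$e^{ia\cdot k}$, $a\in\R^\nu$. An element $r\in\cR$ acts on $\cB$ by
multiplication, and on $\cM$ by multiplication with $r(k+q)$.

A \emph{prescription} is an $\cR$-linear map $c:D\to\cB$, defined on a submodule
$D=D^\vee$ of $\cM$, with $c(\Phi^\vee)=c(\Phi)$.

The first prescription is the ordinary convolution. Let $D_0$ be the set of
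kernels having as a density a measure $\mu$ with
$\int e^{-m|k+q|}\,d|\mu|<\infty$ for some $m$. We put
\begin{equation}
\langle c_0(\Phi),\phi\rangle=\int\phi(k+q)\,d\mu(k,q).
\end{equation}
This does not depend on $\mu$, since it is the limit of
$\langle\Phi,e^{-\epsilon(k^2+q^2)}\phi(k+q)\rangle$ as $\epsilon\downarrow0$.
The set $D_0$ contains $L^2\otimes L^2$. It also contains $F\otimes G$ when one
factor is \emph{rapidly decreasing}, that is, has as a density a measure that
integrates $e^{m|k|}$ for every $m$.

The second is the finite part of ref.\cite{BMR}. For $\gamma>0$ small and
$\Re\lambda_1,\dots,\Re\lambda_\nu$ large, let
\begin{equation}\label{reg}
w(k)=\prod_{j=1}^\nu(2\cosh\gamma k_j)^{-\lambda_j},\qquad
h_\phi(\lambda)=\langle\Phi,w(k)w(q)\phi(k+q)\rangle .
\end{equation}
This is formula (6.27) of that paper applied to a test function. We say that
$\Phi$ has the \emph{finite part} $H\in\cB$ if the following holds for each
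$\phi\in\cZ$ and all small $\gamma$ outside a countable set:
\begin{itemize}
\item $h_\phi$ continues meromorphically to a neighbourhood of
$[0,\infty)^\nu$;
\item $(\lambda_1\cdots\lambda_\nu)^mh_\phi$ is holomorphic at $0$ for some $m$;
\item the constant term of the Laurent series of $h_\phi$ is
$\langle H,\phi\rangle$.
\end{itemize}
Replacing $\Phi$ by $r\Phi$ amounts to replacing $\phi$ by $r\phi$. Therefore the
finite part is a prescription.

The two prescriptions agree where both are defined. To see this let
$\Phi\in D_0$. For small $\gamma$, $w$ is bounded on the relevant tube, locally
uniformly in $\Re\lambda_j\ge0$. So $h_\phi$ is holomorphic for
$\Re\lambda_j>0$, and it tends to $\langle c_0(\Phi),\phi\rangle$ as
$\lambda\to0$ in the positive orthant. The holomorphic function
$(\lambda_1\cdots\lambda_\nu)^mh_\phi$ is then
$O((\lambda_1\cdots\lambda_\nu)^m)$ on that orthant, and hence divisible by each
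$\lambda_j^m$. Thus $h_\phi$ is holomorphic at $0$, with value
$\langle c_0(\Phi),\phi\rangle$. Consequently there is a single prescription
$(D_1,c_1)$, on the sum of the two domains, that extends both.

By a \emph{convolution} we mean a bilinear map
$\circledast:\cB\times\cB\to\cB$ such that, for finite sums,
\begin{equation}\label{agree}
\sum F_i\circledast G_i=c_0\Big(\sum F_i\otimes G_i\Big)
\quad\text{whenever}\quad\sum F_i\otimes G_i\in D_0 .
\end{equation}
It is \emph{invariant} under a subgroup $T\subset\R^\nu$ if
\begin{equation}\label{inv}
e^{ia\cdot k}(F\circledast G)=(e^{ia\cdot k}F)\circledast(e^{ia\cdot k}G),
\qquad a\in T .
\end{equation}
It obeys the \emph{Leibniz rule} along a subspace $W\subset\C^\nu$ if
\begin{equation}\label{leib}
(\omega\cdot k)(F\circledast G)=(\omega\cdot k\,F)\circledast G
+F\circledast(\omega\cdot k\,G),\qquad\omega\in W .
\end{equation}
These are the usual translation invariance and Leibniz rule for the product in
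configuration space. A prescription defined on all pairs would satisfy them with
$T=\R^\nu$ and $W=\C^\nu$.

\subsection*{Example}

Let $\nu=1$, $\kappa_j=j!\,3^{(j!)^2}$, and consider the tempered measures
\begin{equation}\label{combs}
F=\sum_{j\ge1}\kappa_j\,\delta(k-\kappa_j),\qquad
G=\sum_{l\ge1}\delta(k+\kappa_l-l!) .
\end{equation}
Put $s_{jl}=\kappa_j-\kappa_l+l!$. Then $s_{jj}=j!$, and
$|s_{jl}|\ge\frac12\max(\kappa_j,\kappa_l)$ for $j\ne l$. Up to a constant factor,
formula (6.1) of ref.\cite{BMR} reads
\begin{equation}
H_{\gamma\lambda}(k)=\sum_{j,l}\frac{\kappa_j\,w(\kappa_j)\,w(\kappa_l-l!)}{k-s_{jl}} .
\end{equation}
Fix $\gamma>0$ and a non-real $k$, and let $\lambda\downarrow0$. We have
$0<w\le1$, $\lambda\kappa_jw(\kappa_j)\le1/\gamma$ and
$\sum|k-s_{jl}|^{-1}<\infty$. Dominated convergence gives
$\lambda H_{\gamma\lambda}(k)\to0$. On the other hand, the imaginary parts of all
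the terms have the same sign, and $\sum\kappa_j|k-j!|^{-2}=\infty$. Monotone
convergence gives $|H_{\gamma\lambda}(k)|\to\infty$.

So $\lambda=0$ is neither a pole nor a regular point, for any $\gamma$. The
formula does not define the convolution of this pair.

\section{The Division of Ultradistributions of Exponential Type}

A module $E$ over a commutative ring is \emph{injective} if every linear map into
$E$, defined on a submodule of any module, extends to the whole module. By Baer's
criterion it suffices to extend maps defined on ideals. For a Noetherian ring this
means that a system $P_iu=u_i$, $1\le i\le s$, is solvable in $E$ whenever every
relation $\sum S_iP_i=0$ gives $\sum S_iu_i=0$. We use the following theorem of
Malgrange (ref.\cite{Ma1}; see also ref.\cite{Sha}, Theorem 2.1):

\medskip
{\bf I}- \emph{The tempered distributions on $\R^N$ form an injective module over
the complex polynomials on $\R^N$.}
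\medskip

Let $0\le d\le\nu$. Let $a_1,\dots,a_d\in\R^\nu$ and
$\omega_{d+1},\dots,\omega_\nu\in\C^\nu$ together form a basis of $\C^\nu$. Put
\begin{equation}\label{ring}
z_j=e^{ia_j\cdot k}\ \ (j\le d),\qquad z_j=\omega_j\cdot k\ \ (j>d),\qquad
\cA=\C[z_1,\dots,z_\nu]\subset\cR .
\end{equation}
The map $k\mapsto z$ is locally biholomorphic, so $\cA$ is a polynomial ring.

\begin{theorem}\label{inj}
$\cB$ is an injective $\cA$-module.
\end{theorem}

\begin{proof}
\emph{First step: $\cK$ is injective.} Let $P_i\in\cA$ and $u_i\in\cK$ satisfy
the compatibility relations. Choose $p$ and $m$ so that the $u_i$ are supported in
$L_p$ and the $e^{-m\varrho}u_i$ are tempered.

For $n\in\Z^d$ let $\Sigma_n=\{k:|a_j\cdot\xi-n_j|<2,\ j\le d\}$. Since $4<2\pi$,
$z$ is a system of coordinates on $\Sigma_n$. On $\Sigma_n\cap L_{p+1}$ the moduli
$|z_1|,\dots,|z_d|$ are bounded above and below. There the change of coordinates
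and its inverse have bounded derivatives of every positive order, and $1+|k|$ is
comparable to $1+|n|+|z|$. All these bounds are uniform in $n$.

Take $\sigma\in C_c^\infty((-1,1)^d)$ whose integer translates sum to $1$, and put
$\sigma_n(k)=\sigma(a_1\cdot\xi-n_1,\dots,a_d\cdot\xi-n_d)$. Let $u_{i,n}$ be
$\sigma_ne^{-m\varrho}u_i$, written in the coordinates $z$ and extended by zero. By
the uniform bounds,
\begin{equation}
U_i=\sum_{n\in\Z^d}u_{i,n}(z)\otimes\delta(t-n)
\end{equation}
is a tempered distribution on $\C^\nu_z\times\R^d_t$. (If $d=0$ there is one term
and no variable $t$.)

The $U_i$ satisfy the same relations as the $u_i$. The ring $\C[z,\bar z,t]$ is
free over $\C[z]$, so these relations generate all the polynomial relations among
the $P_i$. By {\bf I} there is a tempered $U$ with $P_iU=U_i$.

Take $\tau\in C_c^\infty((-1,1)^d)$ with $\tau(0)=1$, and let $v_n(z)$ be $U$
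tested in the variable $t$ against $\tau(t-n)$. Then $P_iv_n=u_{i,n}$, and $v_n$ is
bounded by a fixed Schwartz seminorm times a fixed power of $1+|n|$.

Choose cut-off functions $\chi_n$, supported in $\Sigma_n\cap L_{p+1}$ and equal to
$1$ near $L_p\cap\operatorname{supp}\sigma_n$, with derivatives bounded uniformly
in $n$. In the coordinates $k$ the sum $\sum\chi_nv_n$ is tempered. Hence
$u=e^{m\varrho}\sum\chi_nv_n$ belongs to $\cK$, and
$P_iu=\sum_n\sigma_nu_i=u_i$.

\emph{Second step: the quotients of $\cK$.} The operators
$\bar\partial_j=\partial/\partial\bar k_j$ on $\cK$ are $\cA$-linear. Put
$\cK_0=\cK$ and $\cK_j=\cK/\sum_{i\le j}\bar\partial_i\cK$.

Let $E_j$ be convolution in the variable $k_j$ with
\begin{equation}
E(k_j)=\frac{e^{-k_j^2}}{\pi k_j}.
\end{equation}
This is a fundamental solution of $\bar\partial_j$, and it is integrable against
every exponential on each horizontal strip. So for $\theta\in C_c^\infty(\R)$ the
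operator $\theta(\eta_j)E_j$ maps $\cK$ into itself. It commutes with
$\bar\partial_i$ for $i\ne j$, and it does not change the bounds on the support in
the other variables. If $|\eta_j|\le p$ on the support of $u$ and $\theta=1$ near
$[-p,p]$, then
\begin{equation}\label{homot}
\theta E_j\bar\partial_ju=u,\qquad
u-\bar\partial_j(\theta E_ju)=-(\bar\partial_j\theta)E_ju .
\end{equation}

Suppose that $\bar\partial_ju=\sum_{i<j}\bar\partial_iv_i$. The first identity gives
$u=\sum_{i<j}\bar\partial_i(\theta E_jv_i)$. Therefore the sequence
\begin{equation}
0\longrightarrow\cK_{j-1}\stackrel{\bar\partial_j}{\longrightarrow}\cK_{j-1}
\longrightarrow\cK_j\longrightarrow0
\end{equation}
is exact. If $\cK_{j-1}$ is injective the sequence splits, and its direct summand
$\cK_j$ is injective. By induction $\cK_\nu$ is injective.

\emph{Third step: $\cK_\nu=\cB$.} The map $u\mapsto[u]$ is onto and vanishes on
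each $\bar\partial_j\cK$. Conversely, let $[u]=0$. Apply the second identity of
(\ref{homot}) in each variable in turn. It shows that $u$ is congruent, modulo
$\sum\bar\partial_j\cK$, to the function
\[
\prod_{j=1}^\nu\big(-\bar\partial_j\theta(\eta_j)\big)\,
\Big\langle u(q),\prod_{j=1}^\nu E(k_j-q_j)\Big\rangle .
\]
Where the first factor is not zero, $|\eta_j|>p$ for all $j$. There the bracket
vanishes by Lemma \ref{approx}.
\end{proof}

\section{The Convolution of two Arbitrary Ultradistributions of Exponential Type}

We can now state the main result. We write $\C T$ for the complex span of $T$.

\begin{theorem}\label{main}
Let $T$ be a subgroup of $\R^\nu$ and $W$ a subspace of $\C^\nu$. A convolution that
is invariant under $T$ and obeys the Leibniz rule along $W$ exists if and only if
\begin{equation}\label{cond}
T\ \text{is discrete}\qquad\text{and}\qquad W\cap\C T=\{0\}.
\end{equation}
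When (\ref{cond}) holds, the convolution can be chosen commutative and equal to the
finite part whenever the latter exists. More generally, it can be made to agree with
any given prescription that extends $c_0$.
\end{theorem}

We prove here the existence. The necessity of (\ref{cond}) is proved in section 6.

\begin{proof}[Proof of existence]
A discrete subgroup $T$ is generated by linearly independent vectors
$a_1,\dots,a_d$. By (\ref{cond}) we can complete them to a basis of $\C^\nu$ with
vectors $\omega_{d+1},\dots,\omega_\nu$ whose span contains $W$. Let $\cA$ be the
ring (\ref{ring}).

Let $(D,c)$ be the given prescription, for example $(D_1,c_1)$. It is $\cA$-linear,
so by Theorem \ref{inj} it extends to an $\cA$-linear map $C:\cM\to\cB$. We define
\begin{equation}\label{def}
F\circledast G=\tfrac12\,C(F\otimes G+G\otimes F).
\end{equation}
This is bilinear and commutative. It agrees with $c$ on the finite sums that belong
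to $D$, because $c(\Phi^\vee)=c(\Phi)$.

Now $e^{ia\cdot(k+q)}F\otimes G=(e^{ia\cdot k}F)\otimes(e^{ia\cdot q}G)$. So linearity
with respect to $z_1,\dots,z_d$ gives (\ref{inv}) for the generators of $T$, and hence
for all of $T$. In the same way, linearity with respect to $z_{d+1},\dots,z_\nu$ gives
(\ref{leib}).
\end{proof}

The extension $C$ is obtained with Zorn's lemma, and it cannot be replaced by a
limiting formula. To see this take any convolution and a real unit vector $v$. For
a sequence $x$ tending to zero put
\[
\ell(x)=\Big\langle\sum_{j\ge1}x_j\delta(k-jv)\circledast\sum_{l\ge1}\delta(k+lv),\
e^{-k^2}\Big\rangle .
\]
If $x$ consists of $N$ ones followed by zeros, (\ref{agree}) gives $\ell(x)\ge N$. So
$\ell$ is a linear functional that is unbounded for the supremum norm. By Banach's
theorem that Baire measurable linear functionals on a Banach space are continuous,
$\ell$ is not Baire measurable. Hence no convolution arises from continuous operations
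by repeated limits of sequences.

Associativity is excluded too, by Schwartz's example in one dimension:
$(1*\delta')*\Theta=0$ and $1*(\delta'*\Theta)=1$, where all the convolutions are
ordinary.

\subsection*{Examples}

The choice $T=\{0\}$, $W=\C^\nu$ gives a commutative product of any two UET for which
every partial derivative is a derivation. It applies in particular to the pair
(\ref{combs}).

Some values are fixed by the rules alone. For $\nu=1$ the Fourier transform of $\Theta$
has a square integrable density on a line parallel to the real axis. So the product
$\Theta\cdot\Theta=\Theta$ is ordinary, and two differentiations give
\begin{equation}
\Theta\cdot\delta=\tfrac12\,\delta,\qquad
\delta\cdot\delta+\Theta\cdot\delta'=\tfrac12\,\delta' .
\end{equation}

The choice $T=\Z^\nu$, $W=\{0\}$ gives a product under which periodic UET are closed.
A mixed choice gives, for instance, invariance under a discrete time step together with
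the Leibniz rule in all the space directions.

\section{The Obstructions to Translation Invariance}

We now prove that (\ref{cond}) is necessary. In each of the two cases we construct
tempered measures
\begin{equation}\label{FG}
F=\sum_{j\ge1}\kappa_j\,\delta(k-\kappa_jv),\qquad
G=\sum_{l\ge1}\delta\big(k-(s_l-\kappa_l)v\big),
\end{equation}
and a bounded sequence $\phi_n$ in $\cZ$. The symmetries will force
$H=F\circledast G$ to satisfy $\langle H,\phi_n\rangle\ge n$, which is impossible for
$H\in\cB$. We write $s_{jl}=\kappa_j-\kappa_l+s_l$, so that $s_{jj}=s_j$.

\subsection*{The Non-Discrete Case}

Suppose that $T$ is not discrete. Take non-zero $b_n\in T$ with $b_n\to0$ and
$b_n/|b_n|\to v$. Integer multiples of the $b_n$ approximate every point of $\R v$, so
this line lies in the closure of $T$.

We construct numbers $s_j\ge0$ and $\kappa_j$, and vectors $b^{(j)}\in T$ with
$|b^{(j)}|\le1$. With the notation $\zeta_j(k)=e^{ib^{(j)}\cdot k}$ and
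$\epsilon_j=e^{-\kappa_j^2}$, they will satisfy
\begin{gather}
\kappa_j\ge j\,e^{s_j^2},\qquad\kappa_{j+1}\ge\kappa_j+1,\label{c1}\\
|\zeta_n(\kappa_{j+1}v)-\zeta_n(\kappa_jv)|\le\epsilon_j,\qquad
|\zeta_n(s_{j+1}v)-\zeta_n(s_jv)|\le\epsilon_j\qquad(n<j),\label{c2}\\
|\zeta_j(s_{j+1}v)-\zeta_j(s_jv)|\ge3/2.\label{c3}
\end{gather}
Start with $s_1=0$ and $\kappa_1=1$. Suppose that $s_j$, $\kappa_j$ and
$b^{(1)},\dots,b^{(j-1)}$ have been chosen. By Dirichlet's approximation theorem there
are arbitrarily large $t$ with $|\zeta_n(tv)-1|\le\epsilon_j$ for all $n<j$. Take such
a $t>2\pi$ and put $s_{j+1}=s_j+t$. Choose $b^{(j)}\in T$ so close to $\pi v/t$ that
$|b^{(j)}|\le1$ and (\ref{c3}) holds. Then take another such number $t'$, large enough
for $\kappa_{j+1}=\kappa_j+t'$ to satisfy (\ref{c1}).

By (\ref{c1}), $\kappa_j\ge j$ and $\kappa_j\ge2s_j$. So the measures (\ref{FG}) are
tempered. By (\ref{c2}) the limits
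\[
\alpha_n=\lim_j\zeta_n(\kappa_jv),\qquad\beta_n=\lim_j\zeta_n(s_jv)
\]
exist. They have modulus one, and for $j>n$ they differ from the $j$-th terms by at
most $2\epsilon_j$. It follows that $(\zeta_n-\alpha_n)F$ and
$(\zeta_n-\beta_n\bar\alpha_n)G$ are rapidly decreasing. Also, by (\ref{c3}),
\begin{equation}\label{far}
|\zeta_n(s_nv)-\beta_n|\ge\tfrac32-2\epsilon_{n+1}>1 .
\end{equation}

Invariance under $b^{(n)}$ and bilinearity give
\begin{equation}\label{split}
(\zeta_n-\beta_n)H=\big[(\zeta_n-\alpha_n)F\big]\circledast\big[\zeta_nG\big]
+\alpha_n\,F\circledast\big[(\zeta_n-\beta_n\bar\alpha_n)G\big].
\end{equation}
Both terms on the right are ordinary convolutions. Let
\begin{equation}\label{phin}
\phi_n=(\zeta_n-\beta_n)(\zeta_n^{-1}-\bar\beta_n)\,e^{-k^2}.
\end{equation}
These functions form a bounded set in $\cZ$, because $|b^{(n)}|\le1$. For real $k$ they
equal $|\zeta_n-\beta_n|^2e^{-k^2}\ge0$.

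We apply (\ref{split}) to $(\zeta_n^{-1}-\bar\beta_n)e^{-k^2}$ and add the two
absolutely convergent series term by term. Keeping only the term $j=l=n$, and using
(\ref{far}) and (\ref{c1}), we obtain
\begin{equation}
\langle H,\phi_n\rangle=\sum_{j,l}\kappa_j\,\phi_n(s_{jl}v)\ge\kappa_ne^{-s_n^2}\ge n .
\end{equation}
This is the required contradiction. Here (\ref{agree}) was used only for single pairs
with one rapidly decreasing factor.

\subsection*{The Discrete Case}

Let $T$ be discrete, with basis $a_1,\dots,a_d$. Suppose that
$\omega=\sum y_ra_r\in W$ is not zero, say $y_1\ne0$. Choose $v\in\R^\nu$ with
$a_1\cdot v=2\pi$ and $a_r\cdot v=0$ for $r>1$. Rescale $\omega$ so that
$\omega\cdot v=1$.

In (\ref{FG}) take $s_j=j$ and integers $\kappa_j$ with
\[
\kappa_j\ge4j\,e^{j^2|v|^2},\qquad\kappa_{j+1}\ge4\kappa_j .
\]
Then $|s_{jl}|\ge\frac12\max(\kappa_j,\kappa_l)$ for $j\ne l$. For each $n\ge1$ define
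\begin{equation}
F_n=\sum_{j\ne n}\frac{\kappa_j}{j-n}\,\delta(k-\kappa_jv),\qquad
\Phi_n=F\otimes G-\big(\omega\cdot(k+q)-n\big)F_n\otimes G .
\end{equation}
The kernel $\Phi_n$ is a sum of three tensor products. As a measure, its mass at the
point with indices $(j,l)$ is
\begin{equation}\label{mass}
\kappa_j\Big(1-\frac{s_{jl}-n}{j-n}\Big)\quad(j\ne n),\qquad\qquad\kappa_n\quad(j=n).
\end{equation}
This vanishes for $j=l\ne n$. For $j\ne l$ it is $O(s_{jl}^2)$, with $n$ fixed. Hence
$\Phi_n\in D_0$. Put $H_n=F_n\circledast G$. Then (\ref{agree}) and (\ref{leib}) give
\begin{equation}\label{HHn}
H-(\omega\cdot k-n)H_n=c_0(\Phi_n).
\end{equation}
The measures $F_n$ and $G$ are supported in $\Z v$, where $e^{ia_r\cdot k}=1$. So
(\ref{inv}) gives
\begin{equation}\label{per}
(e^{ia_r\cdot k}-1)H_n=0,\qquad1\le r\le d .
\end{equation}

Let $g(x)=(e^{ix}-1)/(ix)$, so that $|g(x)|\le e^{|\Im x|}$. The functions
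\begin{equation}
\phi_n(k)=e^{-k^2}\prod_{r=1}^dg\big(a_r\cdot(k-nv)\big)
\end{equation}
form a bounded set in $\cZ$. Since $\omega\cdot k-n=\sum y_r\,a_r\cdot(k-nv)$, we have
\[
(\omega\cdot k-n)\phi_n\in\sum_r(e^{ia_r\cdot k}-1)\,\cZ .
\]
By (\ref{per}), the term with $H_n$ in (\ref{HHn}) vanishes on $\phi_n$. Moreover
$\phi_n$ vanishes at all the points of $\Z v$ except $nv$. When $s_{jl}=n$ the mass
(\ref{mass}) equals $\kappa_j$. Therefore
\begin{equation}
\langle H,\phi_n\rangle=e^{-n^2|v|^2}\sum_{s_{jl}=n}\kappa_j
\ge e^{-n^2|v|^2}\kappa_n\ge n .
\end{equation}
This contradiction completes the proof of Theorem \ref{main}. \qed

\subsection*{Example}

For the pair (\ref{combs}) take $\zeta_n=e^{i\pi k/n!}$ and $\alpha_n=\beta_n=1$. Then
$(\zeta_n-1)F$ and $(\zeta_n-1)G$ are finite sums of deltas, and $\zeta_n(n!)=-1$. The
computation (\ref{split})--(\ref{phin}) gives
\[
\langle H,\phi_n\rangle\ge4\kappa_ne^{-(n!)^2}\ge4\,n! .
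\]
So no prescription that extends $c_0$ is defined on this pair, whatever regulator and
finite part it uses.

The argument also shows that no bilinear product of tempered distributions, with
tempered values, can extend multiplication by trigonometric polynomials and commute
with the translations by $\pi/n!$, $n\ge1$.

\section{The Convolution of Spherically Symmetric Ultradistributions}

The group $O(\nu)$ acts on $\cB$, and on $\cM$ through both variables.

\begin{theorem}
In every dimension there is a commutative convolution, obeying the Leibniz rule along
$\C^\nu$, under which the spherically symmetric UET are closed.
\end{theorem}

\begin{proof}
The prescription $c_0$ commutes with $O(\nu)$. Let $C:\cM\to\cB$ be a $\C[k]$-linear
extension of it, given by Theorem \ref{inj} with $d=0$. Let $\mathcal N$ be the
$\C[k]$-module of kernels whose orbit under $O(\nu)$ spans a space of finite dimension.
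For $\Phi\in\mathcal N$ define
\begin{equation}
C'(\Phi)=\int_{O(\nu)}g\,C(g^{-1}\Phi)\,dg ,
\end{equation}
with the normalized Haar measure. The integrand is a finite combination, with
continuous coefficients, of rotations of fixed UET. So the integral exists in $\cB$.

The map $C'$ commutes with $O(\nu)$ and equals $c_0$ on $\mathcal N\cap D_0$. It is
$\C[k]$-linear, since
\[
g\,C\big(g^{-1}(P\Phi)\big)=g\big[(g^{-1}P)\,C(g^{-1}\Phi)\big]=P\,g\,C(g^{-1}\Phi).
\]
Thus $C'$ and $c_0$ together define a $\C[k]$-linear map on $\mathcal N+D_0$. We extend
it to $\cM$ by Theorem \ref{inj} and use (\ref{def}). If $F$ and $G$ are invariant, so
is $F\otimes G+G\otimes F\in\mathcal N$, and hence so is $F\circledast G$.
\end{proof}

\section{The Convolution of Distributions of Arbitrary Growth}

The contradictions of section 6 come from growth in momentum space. We now remove every
growth condition and work in $\cD'=\cD'(\R^\nu)$.

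For a kernel $\Phi\in\cD'(\R^{2\nu})$, Schwartz's convolution is
$\phi\mapsto\langle\phi(k+q)\Phi,1\rangle$. It is defined when $\phi(k+q)\Phi$ is an
integrable distribution for every $\phi\in C_c^\infty$ (see ref.\cite{DV}). The finite
part is defined by (\ref{reg}), now with $\phi\in C_c^\infty$ and $H\in\cD'$, for kernels
such that each $\phi(k+q)\Phi$ has exponential growth.

\begin{theorem}\label{full}
There is a commutative bilinear map $\circledast:\cD'\times\cD'\to\cD'$ that satisfies
(\ref{inv}) for all $a\in\C^\nu$ and (\ref{leib}) for all $\omega\in\C^\nu$. It agrees
with Schwartz's convolution and with the finite part whenever these exist.
\end{theorem}

We use a second theorem of Malgrange (ref.\cite{Ma2}, Chapter VII):

\medskip
{\bf II}- \emph{Let $f_1,\dots,f_s$ be analytic functions and $u_1,\dots,u_s$
distributions on an open set $\Omega\subset\R^\nu$. Suppose that every relation
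$\sum g_if_i=0$ between analytic germs at a point of $\Omega$ gives $\sum g_iu_i=0$ near
that point. Then there is $u\in\cD'(\Omega)$ with $f_iu=u_i$ for all $i$.}
\medskip

\begin{proof}[Proof of Theorem \ref{full}]
Let $\cO$ be the ring of all entire functions on $\C^\nu$. We first show that $\cD'$ is an
injective $\cO$-module. Let $I\subset\cO$ be an ideal and $A:I\to\cD'$ an $\cO$-linear map.

By Oka's theorem and Cartan's theorem A, the relations among finitely many entire functions
are generated at each point by entire relations. Hence, for $f_i\in I$ and germs $g_i$ at a
real point $x$,
\begin{equation}\label{rel}
\sum g_if_i=0\quad\Longrightarrow\quad\sum g_iA(f_i)=0\ \text{ near }x .
\end{equation}
By the Noether property of coherent sheaves (ref.\cite{GR}), each real point has a real
neighbourhood $\Omega$ on which finitely many $f_1,\dots,f_s\in I$ generate the sheaf of
ideals defined by $I$. By (\ref{rel}) and {\bf II} there is $u_\Omega$ with
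$f_iu_\Omega=A(f_i)$ on $\Omega$.

Any $f\in I$ can be written as $\sum g_if_i$ near each point of $\Omega$. So (\ref{rel})
gives $fu_\Omega=A(f)$ on $\Omega$. Patching the $u_\Omega$ with a partition of unity, we
get $u\in\cD'$ with $fu=A(f)$ for all $f\in I$. By Baer's criterion $\cD'$ is injective.

Now let $f\in\cO$ act on $\cD'(\R^{2\nu})$ by multiplication with $f(k+q)$. Schwartz's
convolution and the finite part are symmetric. They are also $\cO$-linear, since
$f\phi\in C_c^\infty$ whenever $\phi\in C_c^\infty$.

They agree where both are defined. Indeed, an integrable distribution is a finite sum of
derivatives of bounded measures, and each real derivative of $w$ is bounded, locally
uniformly in $\Re\lambda_j\ge0$. So the argument of section 3 applies.

Their common extension therefore extends to an $\cO$-linear map
$C:\cD'(\R^{2\nu})\to\cD'$, and (\ref{def}) has all the stated properties.
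\end{proof}

In configuration space, Theorem \ref{full} gives a commutative, translation invariant product
with the Leibniz rule on the Gelfand--Shilov space $Z'$ of Fourier transforms of
distributions. This space is closed under the product. It contains the tempered distributions
and the tempered ultradistributions of Sebasti\~ao e Silva.

\subsection*{Example}

For the pair (\ref{combs}) only finitely many $s_{jl}$ lie in each bounded set. Theorem
\ref{full} therefore gives
\begin{equation}
F\circledast G=\sum_{j,l}\kappa_j\,\delta(k-s_{jl}).
\end{equation}
This measure has mass at least $3^{(j!)^2}$ at the point $j!$. It is the value that
translation invariance demands, and it grows faster than any exponential.

\section{Discussion}

Ref.\cite{BMR} aimed at a convolution of two arbitrary UET. Its formula gives a prescription,
but one that is not defined on every pair. We have shown that this prescription extends to a
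commutative convolution of all pairs, in all dimensions, with the Leibniz rule. Condition
(\ref{cond}) says exactly which translations and derivatives an extension can respect.

For Field Theory the conclusion is a choice. A product defined on all pairs can keep its values
among the UET, and then it cannot be invariant under all translations. Or it can have the full
symmetry, as in Theorem \ref{full}, and then its values must be allowed to grow faster than any
exponential in the momentum.

The results have limits that should be kept in mind. Where neither the ordinary convolution nor
the finite part exists, our convolution is not given by a formula and we claim no uniqueness;
section 5 shows that no limiting formula can cover all pairs. Theorem \ref{full} does not include
the UET that are not distributions in momentum space. The convolution of section 7 extends the
ordinary one, but need not agree with (\ref{reg}), whose regulator is not rotation invariant.

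We have not treated the special formulae of ref.\cite{BMR} for Lorentz invariant UET, nor its
application to Gamow states. The average of section 7 needs a compact group. Whether a
convolution with the Leibniz rule can always preserve Lorentz invariance is left open.

\end{document}
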